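\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\gal}{\mathfrak g}
\newcommand{\ra}{\rightarrow}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\unr}{\mathrm{unr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\car}{char}

\title[A short proof of the local transition theorem]{Period and index in WC-groups:\\ a short proof of the local transition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
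A theorem of P.\,L. Clark carries period-index bounds for torsors under abelian varieties from a perfect field $k$ to
any complete discretely valued field with residue field $k$. We give a short proof, with an explicit constant, built on
the $n$-covering $X \ra A$ of a torsor of period $n$. It needs no theta groups, flat cohomology or obstruction map, and
it quotes no theorem on regular models or on specialization of the index. An appendix shows that the hypothesis must be
imposed on the finite extensions of $k$, and not on $k$ alone.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Notation and Terminology}
The absolute Galois group of a field $F$ is $\gal_F = \operatorname{Gal}(F^{\sep}/F)$, and all cohomology is Galois
cohomology. Let $X$ be a torsor under an abelian variety $A_{/F}$. Its \textbf{period} $P(X)$ is the order of its class
in $H^1(F,A)$. Its \textbf{index} $I(X)$ is the least positive degree of a zero-cycle on $X$, or equivalently the gcd
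of the degrees of the finite extensions $M/F$ with $X(M) \neq \varnothing$. Thus
\[ I(X) \mid [F':F] \, I(X_{F'}) \]
for every finite extension $F'/F$. We write the action of $A$ on $X$ additively.

We abbreviate ``complete discretely valued field'' to CDVF. The maximal unramified extension of a CDVF $K$ is denoted
$K^{\unr}$.

\subsection{The Main Theorem}

\begin{mainthm}[Clark \cite{WCIV}]
Let $K$ be a CDVF whose residue field $k$ is perfect. Fix an integer $i \geq 0$ and a function $c: \Z^+ \ra \Z^+$. With
$Y$ ranging over the torsors under nonzero abelian varieties over finite extensions of $k$, assume one of the following.
\begin{itemize}
\item[a)] $I(Y) \leq c(\dim Y) \, P(Y)^i$ for all $Y$.
\item[b)] $\car(k) = 0$, and $I(Y) \leq c(\dim Y) \, P(Y)^{\dim Y + i - 1}$ for all $Y$.
\end{itemize}
Then every torsor $X$ under a principally polarizable abelian variety of dimension $g \geq 1$ over a finite extension
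$L$ of $K$ satisfies
\[ I(X) \leq C(g) \, P(X)^{g+i}, \qquad \text{where } \ C(g) = 4^{5g^2} \, 2^g \, g! \, \max_{1 \leq h \leq g} c(h). \]
When $\car(k) \nmid P(X)$, the same bound holds without the principal polarization.
\end{mainthm}

The displayed value of $C(g)$ and the last sentence are small additions to Clark's statement.

Clark states the theorem twice. In \cite[\S 1.5]{WCIV}, hypothesis a) is the property ``almost WC($i$)'', which by
definition ranges over all finite extensions of $k$, as it does above. In \cite[\S 0.2]{WCIV} the finite extensions are
left out of a), although the proof uses them. They are needed: read without them, the statement is false
(Proposition \ref{EXAMPLE}).

\subsection{Outline of the paper}
In \S 1 we recall earlier work and say what we take from it. In \S 2 we introduce the $n$-covering and use it to bound
the index over $K^{\unr}$. In \S 3 we use it again to descend from $K^{\unr}$ to $K$, and we finish the proof. The
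Appendix, \S 4, contains the counterexample just mentioned and plays no part in the proof.

\section{Background to the Main Theorem}

\subsection{Earlier results}
Lang and Tate \cite{LT} analyzed torsors under abelian varieties with good reduction when the period is prime to the
residue characteristic. Gerritzen \cite{Gerritzen} treated split toric reduction. For genus one curves over a locally
compact CDVF, period and index agree, by theorems of Lichtenbaum \cite{Lichtenbaum} in characteristic $0$ and Milne
\cite{Milne} in characteristic $p$. For principally polarized abelian varieties over $p$-adic fields, Clark proved
$I \leq g! \, P^g$ under a side condition, such as $P$ being odd \cite[Thm.~2]{WCII}. These last three results rest on
local duality. The point of the Main Theorem is that bounds of the same order hold where no such duality is available.

\subsection{The two proofs compared}
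We keep the overall plan of \cite{WCIV}. Uniformization reduces the problem to good reduction, and there the index is
bounded by the index over $K^{\unr}$ times the index of a torsor $Y$ over $k$. The difficulty lies in the good reduction
case, for which Clark uses three tools.
\begin{itemize}
\item[(i)] The period-index obstruction map, which he constructs in flat cohomology from Mumford's theta groups. To
apply it he first represents the polarization by a rational line bundle, using a result of Poonen and Stoll \cite{PS}
and a general bound $I \mid P^{2g}$.
\item[(ii)] The theorem of Liu, Lorenzini and Raynaud on equivariant regular models of torsors \cite[Prop.~8.1]{LLR}.
\item[(iii)] The index specialization theorem of Gabber, Liu and Lorenzini \cite[Thm.~8.2]{GLL}, whose proofs rest on
moving lemmas.
\end{itemize}
We use none of these. We work instead with one classical object, a morphism $q: X \ra A$ satisfying
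$q(a+x) = na + q(x)$. In place of (i), $q$ gives a formula for a Galois invariant divisor class, valid in every
characteristic. In place of (ii), we normalize the abelian scheme along $q$; the result is regular in codimension one,
and hence everywhere by translation. Its reduced special fiber $Y$ is smooth, so a system of parameters does the work
of (iii). The reduction of $q$ also proves that $P(Y) \mid P(X)$, whereas $P(Y) \leq P(X)$ is used without proof in
\cite[\S 3.3]{WCIV}. Parts a) and b) are proved together, with no separate treatment of $i = 0$.

Beyond textbook algebraic geometry, we quote only Lang's theorem that $\Br(K^{\unr}) = 0$ and the uniformization of
abelian varieties (Theorem \ref{UNIF}). Both are also used in \cite{WCIV}.

The intermediate statements are essentially known; what we offer is a shorter route through them. Lemma \ref{UNR}a) is a
variant of \cite[Thm.~3]{WCII} and of its extension in \cite[\S 2]{WCIV}. The use of a rational divisor class in it
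goes back to \cite{Lichtenbaum}, and the doubling of the polarization is familiar from \cite{PS}. Lemma \ref{UNR}b) is
due to Lang and Tate. The existence of a model like that of \S 3.2 is due to Liu, Lorenzini and Raynaud, and our way of
lifting its closed points is the standard one (cf.\ \cite[\S 9.1]{BLR}). The d\'evissage in \S 3.3 is Clark's, and
extends Gerritzen's.

\section{The $n$-covering attached to a torsor}

\subsection{Coverings}

\begin{lemma}
\label{COVER}
Let $X$ be a torsor under an abelian variety $A$ over a field $F$, and let $n \in \Z^+$. Then $P(X) \mid n$ if and only
if there is an $F$-morphism $q: X \ra A$ such that
\begin{equation}
\label{Q}
q(a+x) = na + q(x).
\end{equation}
Any such $q$ is finite and surjective.
\end{lemma}

\begin{proof}
Choose $x_0 \in X(F^{\sep})$. Over $F^{\sep}$ the solutions of (\ref{Q}) are the maps $x \mapsto n(x-x_0) + b$ with
$b \in A(F^{\sep})$, and these are finite and surjective. Such a map descends to $F$ exactly when
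$n(\sigma x_0 - x_0) = \sigma b - b$ for all $\sigma \in \gal_F$. Since the cocycle $\sigma x_0 - x_0$ represents $X$, a
suitable $b$ exists if and only if $n$ kills the class of $X$.
\end{proof}

\subsection{The index over the maximal unramified extension}

\begin{lemma}
\label{UNR}
Let $K$ be a CDVF with perfect residue field $k$, and put $F = K^{\unr}$. Let $X$ be a torsor under a $g$-dimensional
abelian variety $A_{/K}$, with $P(X) \mid n$.
\begin{itemize}
\item[a)] If $A$ is principally polarizable, then $I(X_F) \mid 2^g g! \, n^g$.
\item[b)] If $A$ has good reduction and $\car(k) \nmid n$, then $I(X_F) \mid n$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $q$ as in Lemma \ref{COVER}.

a) Let $\lambda: A \ra A^{\vee}$ be a principal polarization, and let $\Theta \in \Pic(A)$ be the pullback of the
Poincar\'e bundle along $(1,\lambda)$. It defines the polarization $2\lambda$ \cite[Prop.~6.10]{GIT}, so
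$(\Theta^g) = 2^g g!$. Write $\tau_a$ for translation by $a$, and put $\varphi(a) = \tau_a^*\Theta - \Theta$. By the
theorem of the square, $\varphi$ is additive and its values are translation invariant. For $x \in X(F^{\sep})$, let
$f_x: X_{F^{\sep}} \ra A_{F^{\sep}}$ be the isomorphism $z \mapsto z - x$, and put
\[ D_x = f_x^*\bigl(n\Theta + \varphi(q(x))\bigr) \in \Pic(X_{F^{\sep}}). \]
Since $f_{a+x} = \tau_{-a} \circ f_x$, equation (\ref{Q}) gives
\[ D_{a+x} = f_x^*\bigl(n\Theta - n\varphi(a) + \varphi(na + q(x))\bigr) = D_x. \]
So $D_x$ does not depend on $x$. As $\sigma D_x = D_{\sigma x}$, it is Galois invariant. The sequence
\[ \Pic(X_F) \ra \Pic(X_{F^{\sep}})^{\gal_F} \ra \Br(F) \]
is exact, and $\Br(F) = 0$ by Lang's theorem \cite[Ch.~X, \S 7]{Serre}. Hence $D_x$ comes from a line bundle on $X_F$.
Its $g$-fold self-intersection is a zero-cycle class of degree $n^g (\Theta^g) = 2^g g! \, n^g$.

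b) Here $A[n]$ is constant over $F$, so $\gal_F$ acts on the $A[n]$-torsor $q^{-1}(0)$ by translations, through a
homomorphism $\gal_F \ra A[n]$. This factors through the tame quotient of $\gal_F$, which is procyclic. Its image is
therefore cyclic of order dividing $n$, and any orbit is a closed point of $X_F$ of degree dividing $n$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Travaux de Grothendieck et Raynaud}

\begin{thm}[Uniformization]
\label{UNIF}
Let $A$ be a $g$-dimensional abelian variety over a CDVF $K$. Over some extension $K_1/K$ of degree at most $4^{5g^2}$
there exist
\begin{itemize}
\item[(i)] an exact sequence of algebraic groups $0 \ra \Gm^r \ra S \ra B \ra 0$, where $B$ is an abelian variety of
dimension $g-r$ with good reduction;
\item[(ii)] a subgroup $\Lambda \cong \Z^r$ of $S(K_1)$, and isomorphisms $S(M)/\Lambda \cong A(M)$ functorial in the
algebraic extension $M/K_1$.
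\end{itemize}
If $A$ is principally polarizable, then so is $B$.
\end{thm}

This holds over any $K_1$ where $A$ has split semistable reduction: see \cite{Raynaud}, \cite[\S 1]{BL} and, for the
polarization, \cite[Ch.~II, \S\S 1--2]{FC}. As for the degree, take $m \in \{3,4\}$ prime to the residue
characteristic. The reduction is semistable over $K(A[m])$ \cite[Exp.~IX, Prop.~4.7]{SGA7}, which has degree at most
$4^{4g^2}$. Its torus splits over a further extension of degree at most $3^{g^2}$, because finite subgroups of
$\GL_r(\Z)$ inject into $\GL_r(\Z/3\Z)$.

\subsection{Good reduction}

\begin{prop}
\label{GOOD}
Let $K$ be a CDVF with perfect residue field $k$, and let $X$ be a torsor under a $g$-dimensional abelian variety
$A_{/K}$ with good reduction. Then there is a torsor $Y$ under a $g$-dimensional abelian variety over $k$ such that
\[ P(Y) \mid P(X) \qquad \text{and} \qquad I(X) \mid I(X_{K^{\unr}}) \, I(Y). \]
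\end{prop}

\begin{proof}
Let $R$ be the valuation ring, $\pi$ a uniformizer, and $\cA_{/R}$ the abelian scheme extending $A$. Put $n = P(X)$,
choose $q: X \ra A$ as in Lemma \ref{COVER}, and let $q: \cX \ra \cA$ be the normalization of $\cA$ in the function
field of $X$. This morphism is finite, since $R$ is excellent. So $\cX$ is normal, it is proper and flat over $R$, and
its generic fiber is $X$. Let $Y$ be its reduced special fiber.

\medskip\noindent
Step 1: \emph{$\cA$ acts on $\cX$.} The scheme $\cA \times_R \cX$ is smooth over $\cX$, hence normal. Consider its
morphism $(a,x) \mapsto na + q(x)$ to $\cA$. By (\ref{Q}), the action of $A$ on $X$ lifts this morphism to $\cX$ on the
generic fiber. The lift extends to all of $\cA \times_R \cX$: local functions on $\cX$ are integral over $\cO_{\cA}$, so
their pullbacks are regular by normality. The axioms of an action and the identity (\ref{Q}) extend by density.

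\medskip\noindent
Step 2: \emph{$Y$ is a torsor of period dividing $n$.} As $k$ is perfect, $Y$ is geometrically reduced. It is
geometrically connected by Zariski's connectedness theorem, and $\dim Y \leq g$. Since $\cA_k \times Y$ is reduced,
$\cA_k$ acts on $Y$, and by (\ref{Q}) all stabilizers lie in $\cA_k[n]$. So every orbit in $Y_{\overline{k}}$ is closed
and irreducible of dimension $g$, and is thus an irreducible component. Distinct orbits are disjoint, so by
connectedness there is only one. Hence $Y$ is a torsor under the abelian variety $A' = \cA_k/H$, where the finite
subgroup scheme $H$ is the kernel of the action. The composite $Y \stackrel{q}{\ra} \cA_k \ra A'$ satisfies (\ref{Q}),
so $P(Y) \mid n$ by Lemma \ref{COVER}.

\medskip\noindent
Step 3: \emph{$\cX$ is regular at every closed point $y \in Y$.} The projection $\cA \times_R \cX \ra \cX$ is smooth.
So is the action, which differs from it by the automorphism $(a,x) \mapsto (a,a+x)$. By Step 2, some point $z$ of
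$\cA \times_R \cX$ projects to $y$ and is sent by the action to the generic point of $Y$. Being normal, $\cX$ is regular
at that generic point. Therefore $z$ is a regular point, and so is $y$.

Thus $Y$ is cut out at $y$ by a single element $t \in \cO_{\cX,y}$, and
\begin{equation}
\label{PI}
\pi = u t^e, \qquad u \in \cO_{\cX,y}^{\times},
\end{equation}
where $e$, the multiplicity of $Y$ in the special fiber, does not depend on $y$.

\medskip\noindent
Step 4: \emph{$e \mid I(X_{K^{\unr}})$ and $I(X) \mid e \, I(Y)$.} A point of $X$ over a finite extension $M/K^{\unr}$
extends by properness to the valuation ring of $M$, and specializes to a closed point of $Y$. By (\ref{PI}), $e$ divides
the ramification index of $M/K^{\unr}$, and hence its degree. This proves the first divisibility.

For the second, let $y$ be any closed point of $Y$. Since $Y$ is smooth, $t$ is part of a regular system of parameters
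$t, t_1, \ldots, t_g$ of $\cO_{\cX,y}$. Then $V = \cO_{\cX,y}/(t_1,\ldots,t_g)$ is a discrete valuation ring with
uniformizer $t$ and residue field $k(y)$, and (\ref{PI}) gives $\dim_k V/\pi V = e\,[k(y):k]$. As $R$ is complete and
$V$ is torsion free and $\pi$-adically separated, $V$ is free of that rank over $R$. So $X$ has a point over the
fraction field of $V$, which has degree $e\,[k(y):k]$ over $K$. Now take the gcd over all $y$.
\end{proof}

\subsection{General case}
Hypotheses a) and b) pass to finite extensions of $k$ with the same $c$ and $i$, so we may take $L = K$. Let
$\eta \in H^1(K,A)$ be the class of $X$, put $n = P(X)$, and apply Theorem \ref{UNIF}. For every finite extension
$M/K_1$ we have $H^1(M,\Lambda) = \Hom(\gal_M,\Z^r) = 0$ and $H^1(M,\Gm^r) = 0$. This gives exact sequences
\begin{equation}
\label{SEQ}
0 \ra H^1(M,S) \ra H^1(M,A) \ra H^2(M,\Lambda), \qquad 0 \ra H^1(M,S) \ra H^1(M,B),
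\end{equation}
compatible with extension of $M$.

The image $\chi$ of $\eta$ in $H^2(K_1,\Lambda) = \Hom(\gal_{K_1},(\Q/\Z)^r)$ is killed by $n$, so its kernel cuts out
an extension $K_2/K_1$ of degree at most $n^r$. Over $K_2$, the class $\eta$ comes from a unique $\zeta \in H^1(K_2,S)$,
and $n\zeta = 0$. Let $Z$ be the torsor under $B_{K_2}$ given by the image of $\zeta$. Then $P(Z) \mid n$, and by
(\ref{SEQ}) every finite extension of $K_2$ that splits $Z$ also splits $X$. Hence
\begin{equation}
\label{DEV}
I(X) \leq [K_2:K] \, I(Z) \leq 4^{5g^2} n^r \, I(Z).
\end{equation}

Put $h = g-r$. If $h = 0$, then $I(Z) = 1$ and we are done. Otherwise Proposition \ref{GOOD} gives an $h$-dimensional
torsor $Y$ over a finite extension of $k$, with $P(Y) \mid n$ and $I(Z) \leq I(Z_{K_2^{\unr}}) \, I(Y)$. Combining each
hypothesis with the corresponding part of Lemma \ref{UNR}, we get
\[
I(Z) \leq
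\begin{cases}
2^h h! \, n^h \cdot c(h) \, n^i & \text{under a)}, \\
n \cdot c(h) \, n^{h+i-1} & \text{under b)}.
\end{cases}
\]
In both cases (\ref{DEV}) yields $I(X) \leq C(g) \, n^{g+i}$. The polarization entered only through Lemma \ref{UNR}a),
and when $\car(k) \nmid n$ we may use Lemma \ref{UNR}b) instead. This proves the Main Theorem. \qed

\section{Appendix: The Need for Finite Extensions}

\begin{prop}
\label{EXAMPLE}
There is a perfect field $k$ with the following properties.
\begin{itemize}
\item[a)] For some function $c$, every torsor $X$ under a nonzero abelian variety over $k$ itself satisfies
$I(X) \leq c(\dim X) \, P(X)$.
\item[b)] For every odd $n$, some finite extension of $k((t))$ carries a torsor $X$ under a principally polarized
abelian surface with $P(X) \mid n$ and $n^4 \mid I(X)$.
\end{itemize}
\end{prop}

If hypothesis a) of the Main Theorem were needed only over $k$, the case $i = 1$, $g = 2$ would give
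$n^4 \leq C(2) \, n^3$ for all odd $n$, which is absurd.

\begin{proof}
Choose a subgroup $\Gamma \cong \Z[1/2]^4$ of $\R$, and let $k = \F_2((s^{\Gamma}))$ be the field of Hahn series. It is
perfect, and maximally complete for a real valuation. So its finite extensions have no defect. They are tame, because
$\Gamma$ is $2$-divisible and $\F_2$ is perfect. Thus for a finite extension $l/k$ with residue field $\F_Q$ we have
\begin{equation}
\label{TAME}
\gal_l = J_l \rtimes \widehat{\Z}, \qquad J_l \cong \prod_{\ell \neq 2} \Z_{\ell}^4, \qquad
\phi \sigma \phi^{-1} = \sigma^Q \quad (\sigma \in J_l),
\end{equation}
where $J_l$ is the inertia group and the Frobenius lift $\phi$ generates $\widehat{\Z}$. If an abelian variety $B_{/l}$
has good reduction $\overline{B}$, the kernel of reduction on $B(\overline{k})$ is uniquely divisible by odd integers.
So reduction induces an injection
\begin{equation}
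\label{INERTIA}
H^1(J_l,B(\overline{k})) \hookrightarrow \Hom(J_l,\overline{B}(\overline{\F}_2)).
\end{equation}

a) Let $X$ be a torsor of period $n$ under a $g$-dimensional abelian variety $A_{/k}$. Below, ``bounded'' means bounded
in terms of $g$ alone.

\medskip\noindent
Step 1: \emph{The data (i) and (ii) of Theorem \ref{UNIF} exist over an extension $k_1/k$ of bounded degree.} For any
complete real-valued field they exist over some finite Galois extension, and they are functorial in $A$
(\cite[\S 1]{BL}, \cite[Cor.~6.3.4, Thm.~7.6.4]{Lutkebohmert}). So they descend to $k$, except that the torus and the
lattice may be nonsplit and $B$ has only potentially good reduction. Obtain $k_1$ by splitting the torus and the lattice
and adjoining $B[3]$; its degree is bounded as in \S 3.1. Then $B$ has good reduction over $k_1$. Indeed, once polarized
it defines a $k_1$-point of a fine moduli scheme with level $3$ structure \cite[\S 7.3]{GIT}, and a point of a scheme
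that becomes integral over a finite extension is already integral. The residue field $\F_Q$ of $k_1$ has bounded size.

\medskip\noindent
Step 2: Form the character $\chi$, the extension $k_2/k_1$ that it cuts out, the class $\zeta$ and the torsor $Z$ as in
\S 3.3. By (\ref{TAME}), $\chi(J_{k_1})$ has four generators and is killed by $Q-1$, while the image of $\chi$ modulo
this subgroup is cyclic and killed by $n$. So $[k_2:k_1] \leq Q^4 n$. It remains to show that $I(Z)$ is bounded.

\medskip\noindent
Step 3: Being unique, $\zeta$ is invariant under $\gal_{k_1}$, and so is the class of $Z$. Therefore the homomorphism
$f: J_{k_2} \ra \overline{B}(\overline{\F}_2)$ that (\ref{INERTIA}) attaches to $Z$ is $\gal_{k_1}$-equivariant. By
(\ref{TAME}) its image lies in the kernel of $\phi - Q$, which by the Weil bounds has order at most
$(Q+\sqrt{Q})^{2g}$. The subgroup $\ker(f) \rtimes \widehat{\Z}$ of $\gal_{k_2}$ thus fixes an extension $k_3/k_2$ of
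bounded degree. By (\ref{INERTIA}), $Z_{k_3}$ is split by an unramified extension, so it extends to a torsor under the
abelian scheme with generic fiber $B_{k_3}$. The special fiber of that torsor has a rational point by Lang's theorem on
finite fields \cite{Lang}, and the point lifts by Hensel's lemma. So $I(Z) \leq [k_3:k_2]$.

\medskip
b) We adapt the example of Lang and Tate \cite[p.~678]{LT}. Let $E$ be an elliptic curve over $\F_2$, and put $A = E^2$
and $l = k(E[n])$. Then $\mu_n \subset l$, so Kummer theory gives a homomorphism
$\xi: \gal_l \ra A[n] \cong \mu_n^4$ that is surjective on $J_l$. Let $X_{/l}$ be the torsor with cocycle $\xi$, so that
$P(X) \mid n$. If a finite extension $l'/l$ splits $X$, then $\xi$ vanishes on $J_{l'}$, because $A[n]$ injects into
$A(\overline{\F}_2)$, on which inertia acts trivially. Hence $n^4 \mid [l':l]$. Finally, a point of $X$ over a finite
extension $M$ of $l((t))$ specializes to a point over the residue field $l'$ of $M$, and $[l':l]$ divides
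$[M:l((t))]$. So $n^4 \mid I(X_{l((t))})$.
\end{proof}

\end{document}
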